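\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ind}{\boldsymbol{1}}
\newenvironment{pf}[1][Proof]{\medskip\noindent\textbf{#1:}\ }{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{When Do Event Inequalities Identify Heterogeneous Decision Rules?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An analyst observes aggregate choices but not menus. Epstein and Patel (2024)
show that one inequality per event describes the sharp identified set of
distributions over decision rules, provided that her information is
represented by convex capacities. We prove a converse. If her specification
treats alternatives symmetrically, and if each rule leaves some alternative
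unchosen, then the inequalities are sharp \emph{only} for convex capacities.
This covers random utility with symmetric information and no singleton menus.
We also extend their theorem to arbitrary closed convex information sets. With
$n$ alternatives, a distribution that satisfies the inequalities explains the
data up to a total variation error of $(1-\frac{1}{n-1})^{n-1}<1/e$. The bound
is attained for every $n\geq3$. The constant $1/e$ remains optimal when all
information consists of bounds on probabilities of events.
\end{abstract}

\newpage

\section{Introduction}

\subsection{Motivation and outline}

Suppose that an analyst sees the frequency $\lambda(x)$ with which each of the
$n$ alternatives in $X$ is chosen, but not the menus from which choices are
made. She wants to infer the population distribution $Q$ of decision rules
$d\in\D$. What she knows about menus confines the choice distribution of type
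$d$ to a set $\R_{d}$. Thus $Q$ explains the data if
\begin{equation}
\lambda=\sum_{d}Q(d)\rho_{d}\quad\text{for some }\rho_{d}\in\R_{d},\ d\in\D.
\label{Rat}
\end{equation}
Let $\nu_{d}(K)$ be the least probability that $\R_{d}$ allows for the event
$K$. Then (\ref{Rat}) implies the \emph{event inequalities}
\begin{equation}
\lambda(K)\geq\sum_{d}Q(d)\nu_{d}(K)\quad\text{for all }K\subset X.
\label{event}
\end{equation}
The main theorem of Epstein and Patel (2024, Theorem 2.1), henceforth EP, is
that (\ref{event}) implies (\ref{Rat}) if every $\R_{d}$ is the core of a
convex capacity. EP point out that some other classes of capacities would also
work, and they leave open whether any of these is of interest for
identification. For general sets $\R_{d}$ they obtain only the necessity of
(\ref{event}). We ask when convexity is needed, and how wrong the inequalities
can be without it.

Our answer to the first question is Theorem \ref{thm-main}. Call a
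specification neutral if relabeling the alternatives only permutes the sets
$\R_{d}$. Suppose that it is neutral and that each type leaves some
alternative unchosen. Then the event inequalities are sharp \emph{if and only
if} EP's assumption holds. Indeed, if the assumption fails, then every $Q$
with full support is wrongly accepted for some data. The hypotheses hold when
types are all the strict preferences, information about menus does not depend
on labels, and there are no singleton menus. For $n\neq4$, it is enough that
each $\R_{d}$ have empty interior, whether or not an alternative is unchosen.
One consequence addresses EP's question: cores of convex capacities form the
\emph{greatest} class on which their theorem holds, among classes closed under
relabeling and under the addition of unchosen alternatives. Examples show that
neither hypothesis can be dropped. Without neutrality, we obtain a converse
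for full-dimensional models by requiring that sharpness survive the pooling of
any two alternatives (Theorem \ref{thm-pool}).

Our answer to the second question, Theorem \ref{thm-error}, applies to all
closed convex sets $\R_{d}$. Let $v$ be the largest violation of
(\ref{event}), and let $\delta$ be the smallest fraction of observed choices
that must be changed for $Q$ to explain them. Then
\[
v\leq\delta\leq v+\min\Big\{\sum_{d}Q(d)\gamma_{d},\ c_{n}(1-v)\Big\},
\qquad c_{n}=\Big(1-\frac{1}{n-1}\Big)^{n-1}<\frac1e .
\]
The index $\gamma_{d}\in[0,c_{n}]$ vanishes exactly when $\R_{d}$ satisfies
EP's assumption, so their theorem is a special case. Neither $\gamma_{d}$ nor
$c_{n}$ can be reduced. One might hope for a smaller error if each $\R_{d}$ is
at least the core of some capacity. Theorem \ref{thm-cores} shows that the
error can still approach $1/e$, even with two types. It shows also that the
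inequalities can admit a population share near $0$ when all shares that
explain the data are near $1$.

\subsection{Related literature}

As EP explain, their theorem is the finite case of Strassen (1965, Theorem 4),
and it extends the characterization under complete ignorance in Barseghyan et
al (2021). Wang (2026) derives inequalities of the same kind for menus that
are observed but endogenous. These papers prove sharpness for particular
models. Any convex model has a sharp description if indicators of events are
replaced by all real functions on $X$; Beresteanu et al (2011) develop this
support function approach. Our subject is what is lost by using events alone.

Formally, the inequalities are sharp when a mixture of the sets $\R_{d}$ is
itself a core. Additivity of the core is studied by Danilov and Koshevoy
(2000), Tijs and Branzei (2002) and Kroupa (2009). The closest paper is Bloch
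and de Clippel (2010), who divide balanced games into classes within which the
core is additive. Convex games form just one class. Their analysis leaves open
which classes can contain all the types of a given model, and it does not
bound the error across classes. Lemma \ref{lem-dual} below belongs to this
literature and we make no claim to it. Early et al (2025) study the analogous
additivity question for alcoved polytopes.

The proof of Theorem \ref{thm-main} rests on restrictions that we derive for
the edges of a symmetric core. Symmetric upper probabilities on the unit
interval were characterized by Wasserman and Kadane (1992). The proof of
Theorem \ref{thm-pool} works with crossing pairs of events. This is a standard
device in submodular optimization, and it underlies the related
characterization of generalized polymatroids in Frank et al (2014).

\v{S}kulj (2016) bounds the error from describing a set of probabilities by
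finitely many lower expectations. His bounds are Euclidean and are computed
from the extreme points of each instance. Montes et al (2018) approximate
lower probabilities by convex capacities. Our constant $c_{n}$ is uniform over
instances and is optimal. The distribution that attains it is a discrete
version of the equal revenue distribution that yields the constant $1/e$ in
robust pricing (Bergemann and Schlag 2008).

\section{Sharp identification}

\subsection{Preliminaries}

The sets $X$ and $\D$ are finite, and $n=|X|\geq2$. Given a collection
$\mathcal{A}$ of menus, rule $d$ chooses $d(A)\in A$ from each
$A\in\mathcal{A}$. If the analyst confines the menu distribution of type $d$
to $\Pi_{d}\subset\Delta(\mathcal{A})$, then $\R_{d}$ is the set of induced
distributions of $d(A)$. Our arguments use only the sets $\R_{d}$, so $\D$ can
be any finite set of types. \emph{Throughout, each $\R_{d}$ is a nonempty
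closed convex subset of $\Delta(X)$.}

For $u,f\in\mathbb{R}^{X}$, write $u(f)=\sum_{x}u(x)f(x)$ and
$u(K)=u(\ind_{K})$. The unit vector at $x$ is $e_{x}$. A \emph{transfer} is a
nonzero multiple of $e_{a}-e_{b}$, where $a\neq b$. The lower expectation and
lower probability of $\R_{d}$ are
\[
I_{d}(f)=\min_{\rho\in\R_{d}}\rho(f),\qquad\nu_{d}(K)=I_{d}(\ind_{K}).
\]
Call a set \emph{a core} if it is cut out of $\Delta(X)$ by weak bounds on
probabilities of events, or equivalently, if it is the core of its lower
probability. Call it \emph{supermodular} if it is the core of a convex
capacity. Thus EP assume that every $\R_{d}$ is supermodular. The appendix
lists the facts about capacities and polytopes that we use.

\subsection{Rationalization and sharpness}

Say that $Q$ \emph{rationalizes} $\lambda$ if (\ref{Rat}) holds, that is, if
$\lambda$ lies in
\[
\R_{Q}=\sum_{d}Q(d)\R_{d}.
\]
This set has lower expectation $I_{Q}=\sum_{d}Q(d)I_{d}$ and lower probability
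$\nu_{Q}=\sum_{d}Q(d)\nu_{d}$. The event inequalities are \emph{sharp at} $Q$
if $Q$ rationalizes every $\lambda$ that satisfies (\ref{event}), that is, if
$\R_{Q}$ is a core. They are \emph{sharp} if they are sharp at every $Q$, in
which case they describe the identified set for all data.

\begin{lemma}
\label{lem-dual}The inequalities are sharp at $Q$ if and only if every
$f\in\mathbb{R}^{X}$ has a representation $f=c+\sum_{K}\beta_{K}\ind_{K}$,
with $c\in\mathbb{R}$, $\beta_{K}\geq0$ and $\varnothing\neq K\neq X$, such
that
\begin{equation}
I_{d}(f)=c+\sum_{K}\beta_{K}\nu_{d}(K)\quad\text{whenever }Q(d)>0.
\label{common}
\end{equation}
\end{lemma}

\begin{pf}
The closed convex sets $\R_{Q}$ and $core(\nu_{Q})$ coincide if and only if
the minimum of every $f$ on the latter is $I_{Q}(f)$. By linear programming
duality, this minimum is the maximum of $c+\sum_{K}\beta_{K}\nu_{Q}(K)$ over
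representations of $f$. Every representation satisfies
$I_{d}(f)\geq c+\sum_{K}\beta_{K}\nu_{d}(K)$ for each $d$. Hence equality of
the $Q$-averages is equivalent to (\ref{common}).
\end{pf}

We use two consequences. First, sharpness at one $Q$ with full support implies
sharpness at every $Q$; in particular, each $\R_{d}$ is then a core. Second,
given (\ref{common}), every minimizer of $f$ on $\R_{d}$ also minimizes each
$\ind_{K}$ with $\beta_{K}>0$. The same is true on $\R_{Q}$.

\subsection{A characterization}

The family $\{\R_{d}\}$ is \emph{neutral} if, for every $d$ and every
permutation $\sigma$ of $X$, the image $\sigma\R_{d}$ equals $\R_{d'}$ for
some $d'$. The set $\R_{d}$ has \emph{empty interior} (in $\Delta(X)$) if some
nonconstant function has the same expectation under all $\rho\in\R_{d}$.

\begin{thm}
\label{thm-main}Let $\{\R_{d}\}$ be neutral. Suppose that, for each $d$, at
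least one of the following holds:
\begin{itemize}
\item[(H1)] some alternative has probability zero under every
$\rho\in\R_{d}$;
\item[(H2)] $\R_{d}$ has empty interior and $n\neq4$.
\end{itemize}
Then these statements are equivalent:
\begin{itemize}
\item[(i)] The event inequalities are sharp.
\item[(ii)] They are sharp at some $Q$ with full support.
\item[(iii)] Every $\R_{d}$ is the core of a convex capacity.
\end{itemize}
\end{thm}

That (iii) implies (i) is EP's theorem, and (i) clearly implies (ii). For the
remaining implication, we use the fact that a polytope is supermodular when
all its edges are parallel to transfers. Neutrality and (ii) make the average
of the sets $\R_{d}$ a symmetric core. Such a core can have other edges, but
only if they are aligned in a special way with the ordering of the function
being minimized. Either (H1) or (H2) lets us upset this ordering while keeping
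the edge.

\begin{lemma}
\label{lem-edge}Let $\Sigma$ be a core that is invariant under all
permutations of $X=\{x_{1},\dots,x_{n}\}$. Suppose that
$f(x_{1})>\dots>f(x_{n})$, and that the minimizers of $f$ on $\Sigma$ form an
edge whose direction $u$ is not a transfer.
\begin{itemize}
\item[(a)] There are no $i<j<k$ with $u(x_{i})\neq0$, $u(x_{j})=0$ and
$u(x_{k})\neq0$.
\item[(b)] If $u$ has no zero coordinate, then
$u(x_{1})\neq u(x_{2})=u(x_{3})$.
\end{itemize}
\end{lemma}

\begin{pf}
Let $p$ be the midpoint of the edge. Call $K$ \emph{tight} if $p$ minimizes
the probability of $K$ on $\Sigma$; thus $X$ is tight. Because $\Sigma$ is a
core, $p\pm\epsilon w\in\Sigma$ for small $\epsilon>0$ exactly when $w$ sums
to zero on every tight set. Therefore
\begin{equation}
w(K)=0\text{ for all tight }K\iff w\in\mathbb{R}u.\label{tight}
\end{equation}
Exchanging two coordinates keeps a point in $\Sigma$. It follows that every
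point $q$ of the edge satisfies $q(x_{1})\leq\dots\leq q(x_{n})$, and that
\begin{equation}
K\text{ tight},\ x\in K,\ y\notin K\ \Longrightarrow\ p(x)\leq p(y).
\label{low}
\end{equation}
Applying the first observation to $q=p\pm\epsilon u$ gives
\begin{equation}
p(x)=p(y)\ \Longrightarrow\ u(x)=u(y).\label{block}
\end{equation}

(a) Suppose that there are such indices. Put $z=x_{j}$,
$H=\{x:p(x)<p(z)\}$ and $B=\{x:p(x)=p(z)\}$. By (\ref{block}), $u$ vanishes on
$B$. Hence $x_{i}\in H$ and $x_{k}\notin H\cup B$. Let $w$ equal $u$ on $H$,
equal $-u(H)$ at $z$, and vanish elsewhere. By (\ref{low}), a tight set $K$ is
of one of three kinds.
\begin{itemize}
\item If $K\subset H$, then $w(K)=u(K)=0$.
\item If $H\subset K\subset H\cup B$, then $u(H)=u(K)=0$, and so $w(K)=0$.
\item If $H\cup B\subset K$, then $w(K)=u(H)-u(H)=0$.
\end{itemize}
By (\ref{tight}), $w$ is a multiple of $u$. This is impossible because
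$w(x_{i})=u(x_{i})\neq0$ while $w(x_{k})=0\neq u(x_{k})$.

(b) Since $e_{x_{1}}-e_{x_{2}}\notin\mathbb{R}u$, some tight set $K$ contains
exactly one of $x_{1}$ and $x_{2}$. It is not a singleton, because $u(K)=0$,
and so it contains some $x_{j}$ with $j\geq3$. By (\ref{low}),
$p\leq p(x_{2})$ on $K$. Since $p(x_{i})$ is nondecreasing in $i$, we get
$p(x_{3})=p(x_{2})$ and $p=p(x_{2})$ on $K\setminus\{x_{1}\}$. By
(\ref{block}), the same equalities hold for $u$. If also $u(x_{1})=u(x_{2})$,
then $u(K)=|K|u(x_{2})\neq0$, a contradiction.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm-main}]
Assume (ii). By Lemma \ref{lem-dual}, every mixture of the sets $\R_{d}$ is a
core. Let $\Sigma$ be the mixture that gives equal weight to each distinct set
in the family. By neutrality, $\Sigma$ is invariant under permutations.

Fix $d$. There is an event $K$, $\varnothing\neq K\neq X$, whose probability
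is constant on $\R_{d}$. Under (H1), take a singleton. Under (H2), apply Lemma
\ref{lem-dual} to a nonconstant function whose expectation is constant on
$\R_{d}$. All of $\R_{d}$ minimizes it, so any $K$ with $\beta_{K}>0$ will do.

Suppose that $\R_{d}$ is not supermodular. By Fact 2 of the appendix, it has
an edge whose direction $u$ is not a transfer. Note that
$u(K)=u(X\setminus K)=0$. Let $N$ be the set of functions whose minimizers on
$\R_{d}$ are exactly this edge. Then $N$ is a nonempty open subset of the
hyperplane $u^{\perp}$, and it is invariant under adding multiples of
$\ind_{K}$ or $\ind_{X\setminus K}$. It contains injective functions, because
$u^{\perp}$ is none of the hyperplanes $f(a)=f(b)$.

We claim that conclusions (a) and (b) of Lemma \ref{lem-edge} hold for the
ordering of \emph{every} injective $f\in N$. The face of $\Sigma$ minimizing
$f$ is a mixture of the minimizing faces of the types, so it contains a
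segment parallel to $u$. It has dimension two or more only if $f$ lies in one
of finitely many subspaces of dimension at most $n-2$. We can avoid these by a
small perturbation of $f$ within $N$ that preserves its ordering. The lemma
then applies, which proves the claim.

\emph{Case 1: $u$ has a zero coordinate.} Then $K$ separates some $z$ with
$u(z)=0$ from some $a$ with $u(a)\neq0$; otherwise all alternatives would be
on the same side of $K$. Replacing $K$ by its complement if necessary, let
$a\in K$ and $z\notin K$. Since $u(K)=0$, there is another $a'\in K$ with
$u(a')\neq0$. Take an injective $f\in N$. For $t$ in an open interval, the
value of $f+t\ind_{K}$ at $z$ lies strictly between its values at $a$ and
$a'$. This function is injective for all but finitely many $t$, contrary to
(a).

\emph{Case 2: $u$ has no zero coordinate.} Then (H1) fails, so $n\neq4$. Both
$K$ and its complement have at least two elements, so $n\geq5$. Choose an
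injective $f\in N$ for which the differences $f(y)-f(x)$, $x\in K$,
$y\notin K$, are all distinct. This is possible because each coincidence
defines a hyperplane whose normal has at most four nonzero coordinates, and
which therefore differs from $u^{\perp}$. Let $a$ and $b$ maximize $f$ on $K$
and on $X\setminus K$ respectively. At $t=f(b)-f(a)$, the function
$f+t\ind_{K}$ ties $a$ and $b$ for first place and has no other ties. For
slightly larger and slightly smaller $t$, its ordering begins $a,b,s$ and
$b,a,s$ respectively, with the same $s$. By (b), the first ordering gives
$u(a)\neq u(b)=u(s)$ and the second gives $u(a)=u(s)$, a contradiction.
\end{pf}

\begin{cor}
\label{cor}(a) Let $\D$ consist of all strict preferences, and let
$\mathcal{A}$ be closed under relabeling and contain no singletons. Suppose
that $\Pi_{\sigma\succ}=\sigma\Pi_{\succ}$ for every preference $\succ$ and
permutation $\sigma$. Then the event inequalities are sharp if and only if
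every $\R_{\succ}$ is supermodular.

(b) Let $\mathcal{S}$ be a class of nonempty closed convex sets of
distributions on finite sets, and let it be closed under images by injective
maps $X\rightarrow X'$. The inequalities are sharp for every finite family
from $\mathcal{S}$ on a common set of alternatives if and only if every member
of $\mathcal{S}$ is supermodular.
\end{cor}

\begin{pf}
In (a), the family is neutral and no type chooses its worst alternative. In
(b), sufficiency is EP's theorem. For necessity, take $\R\subset\Delta(X)$ in
$\mathcal{S}$ and apply Theorem \ref{thm-main} to its images under all
injections of $X$ into a set with one more element.
\end{pf}

Two examples show the role of the hypotheses.

\medskip

\noindent\textbf{Example 1 (dropping (H1) and (H2))}: Let $n\geq4$, and let
$B$ be the set of distributions that give every pair of alternatives
probability at least $\theta=1/(n-1)$. It contains
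$(0,\theta,\dots,\theta)$ and $(\theta/2,\dots,\theta/2,1/2)$. Hence its lower
probability $\nu$ is not convex:
\[
\nu(\{a\})+\nu(\{a,b,c\})\leq3\theta/2<2\theta\leq\nu(\{a,b\})+\nu(\{a,c\}).
\]
Suppose that half of each preference type faces the menu $X$, while the other
half faces singletons whose distribution lies in $B$. The family is neutral
and no $\R_{\succ}$ is supermodular. Yet every $\R_{Q}$ is a translate of
$\frac12B$ and hence is a core.

When $n=4$, empty interior is not enough. Let $X=\{1,2,3,4\}$ and, for
$d=2,3,4$, let $u_{d}$ equal $1$ on $\{1,d\}$ and $-1$ elsewhere. The segments
$\R_{d}=\{\frac14(\ind_{X}+tu_{d}):|t|\leq1\}$ form a neutral family, and they
are not supermodular. Their mixture is the core defined by
$|\lambda(\{1,d\})-\frac12|\leq\frac12Q(d)$ for $d=2,3,4$.

\medskip

\noindent\textbf{Example 2 (dropping neutrality)}: It is natural to conjecture
that Corollary \ref{cor}(a) remains true if all preferences share one set
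$\Pi$, symmetric or not. This is false. Let $X=\{0,1,2,3,4\}$, let
$\mathcal{A}$ contain all menus with at least two elements, and write sets as
strings. Define
\[
W=1\text{ on }01,\,013,\,0123,\qquad W=-1\text{ on }24,\,024,\,124,\,0124,
\]
and $W=0$ on all other sets. Let $w$ be the unique solution of
$\sum_{A\subset B}w(A)=W(B)$ for all $B$. It is supported on $\mathcal{A}$ and
sums to zero. Put $\Pi=\{\pi+tw:|t|\leq\epsilon\}$, where $\pi$ is uniform on
$\mathcal{A}$ and $\epsilon>0$ is small.

Let $B_{j}$ be the set of the $j$ worst alternatives under $\succ$. The choice
lies in $B_{j}$ exactly when the menu is a subset of $B_{j}$. Thus
$\R_{\succ}$ is a segment (or a point) whose direction $u$ has coordinate
$W(B_{j})-W(B_{j-1})$ at the $j$th worst alternative. The table lists all
possibilities, with $i\in\{0,1\}$.
\[
\begin{array}{c|c|c}
B_{3} & u\text{ on }B_{3} & u\text{ off }B_{3}\\\hline
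012 & e_{i}-e_{2}\text{ or }0 & e_{3}-e_{4}\\
013 & e_{i} & -e_{4}\\
014 & e_{i}-e_{4}\text{ or }0 & e_{3}-e_{2}\text{ or }0\\
023,\ 123 & 0 & e_{i}-e_{4}\text{ or }0\\
024,\ 124 & -e_{2}\text{ or }-e_{4} & e_{3}\\
034,\ 134 & 0 & 0\\
234 & e_{3}-e_{2},\ e_{3}-e_{4}\text{ or }0 & 0
\end{array}
\]
Six nonzero directions occur: $e_{i}-e_{4}$, $e_{3}-e_{2}$, $e_{3}-e_{4}$ and
$e_{i}-e_{2}+e_{3}-e_{4}$. Because of the last kind, some $\R_{\succ}$ are not
supermodular. If $Q$ has full support, then $\R_{Q}$ is a four-dimensional sum
of segments. Each facet normal $f$ therefore satisfies three independent
equations from among
\[
f(i)=f(4),\quad f(3)=f(2),\quad f(3)=f(4),\quad f(i)-f(4)=f(2)-f(3).
\]
If $f(3)=f(4)$ is one of the three, then the last kind reduces to $f(i)=f(2)$,
and three independent equalities leave $f$ with two values. If not, note that
the other five equations have rank three. They then all hold, so that
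$f(0)=f(1)=f(4)$ and $f(2)=f(3)$. Thus every facet bounds the probability of
an event, and the inequalities are sharp.

\subsection{Pooling alternatives}

Data often record only the total share of two alternatives $a$ and $b$. The
analyst then faces a problem with $n-1$ alternatives, in which each $\R_{d}$
is replaced by its image under the map that identifies $a$ with $b$.
Robustness to such pooling can take the place of neutrality.

\begin{thm}
\label{thm-pool}Let $n\geq3$, and suppose that $\R_{Q}$ has nonempty interior
for some $Q$ with full support. Every $\R_{d}$ is supermodular if and only if
the event inequalities are sharp in the original problem and in each problem
obtained by pooling one pair of alternatives.
\end{thm}

\begin{pf}
Images of supermodular sets are supermodular by Fact 1, so EP's theorem gives
one direction. Conversely, assume sharpness, so that $\R_{Q}$ is a core with
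nonempty interior. Modulo constants, the normal cone of any face $F$ is
pointed, and its extreme rays are generated by indicators. Let $k$ be its
dimension modulo constants, and let $V\subset\mathbb{R}^{X}$ be its linear
span, constants included. We show by induction on $k$ that $f\in V$ implies
$f^{2}\in V$. This is clear for $k\leq1$.

If $k=2$, the extreme rays are generated by some $\ind_{S}$ and $\ind_{T}$. If
$S$ and $T$ divide $X$ into at most three nonempty cells, then $V$ consists of
all functions constant on cells, and we are done. Otherwise, pick
$a\in S\setminus T$ and $b\in T\setminus S$. The function
$f=\ind_{S}+\ind_{T}$ takes three values and satisfies $f(a)=f(b)$. Apply
Lemma \ref{lem-dual} to $f$ in the problem that pools $a$ and $b$. We obtain a
nonconstant indicator $\ind_{K}$, with $\ind_{K}(a)=\ind_{K}(b)$, that is
minimized at every point of $F$ and so lies in $V$. But every member of $V$
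with equal values at $a$ and $b$ has the form $c+tf$, and hence takes one
value or three. This is a contradiction.

If $k\geq3$, the cone has at least three facets. Their spans are distinct
hyperplanes of $V$, each closed under squaring by induction. For any
$w\in V^{\perp}$, the quadratic form $f\mapsto w(f^{2})$ on $V$ vanishes on
these three hyperplanes, and so it is identically zero. This completes the
induction.

Now let $F$ be an edge with direction $u$, so that $V=u^{\perp}$. The
quadratic form $\sum_{x}u(x)f(x)^{2}$ vanishes on a hyperplane and therefore
has rank at most two. Thus $u$ is a transfer. By Facts 1 and 2,
$I_{Q}(f)=\int f\,d\nu_{Q}$ for all $f$. Since $I_{d}(f)\geq\int f\,d\nu_{d}$
for every $d$ and $Q$ has full support, equality holds for every $d$. Apply
Fact 1 again.
\end{pf}

\noindent\textbf{Remark:} The assumption of nonempty interior is needed. A
segment with direction $u$ is a core if $u^{\perp}$ is spanned by indicators.
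This is true of $(1,1,1,-1,-1,-1)$ and of its pooled versions
$\pm(2,1,-1,-1,-1)$ and $(0,1,1,-1,-1)$. A single such segment passes all the
tests in the theorem but is not supermodular.

\section{Identification without convexity}

\subsection{An error bound}

Now let the sets $\R_{d}$ be arbitrary, and let $n\geq3$. Given $Q$ and
$\lambda$, define
\[
v=\max_{K\subset X}\,[\nu_{Q}(K)-\lambda(K)],\qquad
\delta=\min_{\rho\in\R_{Q}}\ \max_{K\subset X}|\rho(K)-\lambda(K)|.
\]
Thus $v=0$ means that the event inequalities hold, and $\delta=0$ means that
$Q$ rationalizes $\lambda$. We measure the departure of type $d$ from EP's
assumption by comparing its lower expectation with the Choquet integral:
\[
\gamma_{d}=\max_{f\in[0,1]^{X}}\Big[I_{d}(f)-\int f\,d\nu_{d}\Big].
\]
By Fact 1, $\gamma_{d}\geq0$, with equality if and only if $\R_{d}$ is
supermodular. Recall that $c_{n}=(1-\frac{1}{n-1})^{n-1}$, which increases
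from $c_{3}=1/4$ toward $1/e$.

\begin{thm}
\label{thm-error}For all $\{\R_{d}\}$, $Q$ and $\lambda$, we have
$\gamma_{d}\leq c_{n}$ and
\begin{align}
v\leq\delta & \leq v+\sum_{d}Q(d)\gamma_{d},\label{b1}\\
\delta & \leq v+c_{n}(1-v).\label{b2}
\end{align}
The coefficients are optimal in the following senses.
\begin{itemize}
\item[(a)] There is a supermodular $\R_{2}$ such that, for every $\R_{1}$ and
every $Q$ on $\{1,2\}$ with $Q(1)\leq1/n^{2}$, some $\lambda$ has $v=0$ and
$\delta=Q(1)\gamma_{1}$.
\item[(b)] For every $n\geq3$ and every value of $v$ in $[0,1]$, some problem
attains equality in (\ref{b2}).
\end{itemize}
\end{thm}

Under EP's assumption, (\ref{b1}) says that $\delta=v$. More generally, if $Q$
satisfies the inequalities and gives total weight $q$ to the types that
violate the assumption, then $Q$ explains all but a fraction $q/e$ of the
choices. Bound (\ref{b2}) implies $1-\delta\geq(1-1/e)(1-v)$.

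\begin{pf}
The total variation distance between $\rho$ and $\lambda$ is the maximum of
$\rho(f)-\lambda(f)$ over $f\in[0,1]^{X}$. By the minimax theorem,
\begin{equation}
\delta=\max_{f\in[0,1]^{X}}\,[I_{Q}(f)-\lambda(f)].\label{minimax}
\end{equation}
Taking indicators gives $\delta\geq v$. For any $f\in[0,1]^{X}$,
\[
I_{Q}(f)-\lambda(f)\leq\sum_{d}Q(d)\gamma_{d}
+\int_{0}^{1}[\nu_{Q}(f\geq t)-\lambda(f\geq t)]\,dt,
\]
and the integral is at most $v$. This proves (\ref{b1}).

The other bounds follow from a scalar inequality. If
$0=s_{0}<s_{1}<\dots<s_{k}\leq1$, $k\leq n-1$ and $\mu\geq0$, then
\begin{equation}
S\equiv\sum_{j=1}^{k}(s_{j}-s_{j-1})\min\{1,\mu/s_{j}\}\leq\mu+c_{n}.
\label{scalar}
\end{equation}
To see this, we may assume that $k\geq1$ and $0<\mu<1$. Put
$y_{j}=\min\{1,\mu/s_{j}\}$ and $y_{k+1}=0$. The $y_{j}$ are nonincreasing and
$s_{j}y_{j}\leq\mu$, so
\[
S=\sum_{j=1}^{k}s_{j}(y_{j}-y_{j+1})
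\leq\mu+\mu\sum_{j=1}^{k-1}\Big(1-\frac{y_{j+1}}{y_{j}}\Big).
\]
The ratios in the last sum have product $y_{k}/y_{1}\geq\mu$. Add ratios equal
to $1$ until there are $n-2$ of them, and put $\tau=\mu^{1/(n-2)}$. The
arithmetic-geometric mean inequality gives
$S-\mu\leq(n-2)\tau^{n-2}(1-\tau)$. The right side is largest at
$\tau=\frac{n-2}{n-1}$, where it equals $c_{n}$.

Given $f\in[0,1]^{X}$, let $g=\max f-f$, and let $s_{0}<\dots<s_{k}$ be the
values of $g$. If $\mu=\max_{\rho\in\R_{d}}\rho(g)$, then Markov's inequality
gives $1-\nu_{d}(g<s_{j})\leq\min\{1,\mu/s_{j}\}$ for $j\geq1$. Hence
\[
I_{d}(f)-\int f\,d\nu_{d}
=\sum_{j=1}^{k}(s_{j}-s_{j-1})[1-\nu_{d}(g<s_{j})]-\mu\leq c_{n},
\]
and so $\gamma_{d}\leq c_{n}$. For (\ref{b2}), we may assume that $v<1$. Put
$m=\max_{\rho\in\R_{Q}}\rho(g)$ and now let $\mu=m/(1-v)$. By Markov's
inequality and the definition of $v$,
\[
\lambda(g\geq s_{j})\leq\min\{1,v+m/s_{j}\}=v+(1-v)\min\{1,\mu/s_{j}\}.
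\]
By (\ref{scalar}), $I_{Q}(f)-\lambda(f)=\lambda(g)-m\leq v+(1-v)c_{n}$. Now
use (\ref{minimax}).

(a) Let $\R_{2}$ be the core of $\nu_{2}(K)=(|K|/n)^{2}$. On pairs of sets
that are not nested, $\nu_{2}$ satisfies the convexity inequality with slack
at least $2/n^{2}$, while $\nu_{1}$ violates it by at most $1$. Thus $\nu_{Q}$
is convex if $Q(1)\leq1/n^{2}$. Let $f$ attain $\gamma_{1}$. By Fact 1, some
$\lambda\in core(\nu_{Q})$ has $\lambda(f)=\int f\,d\nu_{Q}$. Then $v=0$ and
$I_{Q}(f)-\lambda(f)=Q(1)\gamma_{1}$. Combine (\ref{minimax}) with (\ref{b1}).

(b) Fix $v_{0}\in[0,1]$, and put $\tau=\frac{n-2}{n-1}$ and $\mu=\tau^{n-2}$.
On $X=\{0,\dots,n-1\}$, let $g(0)=0$ and $g(j)=\tau^{n-1-j}$ for $j\geq1$.
Take a single type with $\R=\{\rho\in\Delta(X):\rho(g)\leq(1-v_{0})\mu\}$, and
define $\lambda$ by
\[
\lambda(\{j,\dots,n-1\})=v_{0}+(1-v_{0})\mu/g(j),\qquad j=1,\dots,n-1.
\]
An event containing $0$ has maximal probability $1$ on $\R$. An event with
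least element $j\geq1$ has maximal probability $(1-v_{0})\mu/g(j)$, which its
frequency exceeds by at most $v_{0}$, with equality for $\{j,\dots,n-1\}$.
Passing to complements gives $v=v_{0}$. Finally,
\[
\lambda(g)=v_{0}+(1-v_{0})\mu\,[1+(n-2)(1-\tau)]=v_{0}+(1-v_{0})(\mu+c_{n}).
\]
Taking $f=1-g$ in (\ref{minimax}) gives $\delta\geq v_{0}+(1-v_{0})c_{n}$.
\end{pf}

\subsection{Cores of nonconvex capacities}

The last example uses information about a mean, which events fail to capture
even for a single type. Suppose instead that every $\R_{d}$ is a core. The
inequalities are then exact for homogeneous populations. Nevertheless, an
arbitrarily small amount of heterogeneity can bring back nearly the largest
possible error.

\begin{thm}
\label{thm-cores}Let $0<\epsilon<1/2$. There is a problem with two types, in
which $\R_{1}$ is a core and $\R_{2}=\Delta(X)$, and there are data $\lambda$,
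such that every $Q$ with $Q(2)\geq\epsilon$ satisfies the event inequalities.
Moreover, either of the following can be arranged:
\begin{itemize}
\item[(a)] $\delta>1/e-2\epsilon$ when $Q(2)=\epsilon$;
\item[(b)] every $Q$ that rationalizes $\lambda$ has $Q(2)>1-\epsilon$.
\end{itemize}
\end{thm}

In the construction, alternatives are bundles of goods. For type $1$, the
analyst knows a lower bound on the probability that each good is bought. These
bounds restrict the mean size of a bundle, but the event inequalities lose
most of this restriction once they are slightly relaxed.

\begin{pf}
Fix $\mu,\eta\in(0,1)$ and integers $r\geq1$ and $M\geq4r/(\eta\epsilon)$. Let
$G$ be a set of $2M$ goods, and put
\[
X=\{x\subset G:M-r\leq|x|\leq M\},\qquad g(x)=(M-|x|)/r\in[0,1].
\]
Define the core
\[
\R_{1}=\Big\{\rho\in\Delta(X):\rho(\{x:i\in x\})\geq\frac{M-r\mu}{2M}
\text{ for all }i\in G\Big\}.
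\]
It contains the uniform distribution on bundles of size $M$. Summing the
constraints shows that $\rho(g)\leq\mu$ on $\R_{1}$. Let $\ell$ be the
distribution on $\{0,\dots,r\}$ with
\[
\ell(\{k,\dots,r\})=(1-\eta)\min\{1,r\mu/k\},\qquad k=1,\dots,r,
\]
so that $\ell(0)\geq\eta$. Under $\lambda$, first $j$ is drawn from $\ell$ and
then a bundle of size $M-j$ is drawn uniformly. We claim that
\begin{equation}
\nu_{1}(K)\leq(1+\epsilon)\lambda(K)\quad\text{for all }K\subset X.
\label{claim}
\end{equation}

\emph{Step 1: duality.} Assume that $\nu_{1}(K)>0$. By linear programming
duality, there is a function $h(x)=c+\sum_{i\in x}a_{i}$, with all
$a_{i}\geq0$, such that
\[
h\leq\ind_{K}\text{ on }X\quad\text{and}\quad\nu_{1}(K)=h_{0}-r\mu\bar{a}.
\]
Here $\bar{a}$ is the mean of the $a_{i}$ and $h_{0}=c+M\bar{a}$. Thus
$h_{0}>0$. If $|x|=M$, then $h(x)+h(G\setminus x)=2h_{0}>0$, so either $x$ or
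$G\setminus x$ belongs to $K$. Therefore
\begin{equation}
\lambda(K)\geq\eta/2.\label{half}
\end{equation}
Let $x^{\ast}$ consist of $M$ goods with the largest coefficients, and let
$a^{\ast}$ be a median coefficient. Then
\[
\sum_{i\in G}|a_{i}-a^{\ast}|=h(x^{\ast})-h(G\setminus x^{\ast})
=2(h(x^{\ast})-h_{0})\leq2.
\]
Hence $|\bar{a}-a^{\ast}|\leq1/M$, and the mean of $|a_{i}-\bar{a}|$ is at
most $2/M$.

\emph{Step 2: a random chain.} List the goods in uniformly random order
$i_{1},\dots,i_{2M}$. For $0\leq j\leq r$, the bundle
$x_{j}=\{i_{j+1},\dots,i_{M}\}$ is uniform among those of size $M-j$. Put
\[
J=\{j:x_{j}\in K\},\qquad Z=\sum_{j=1}^{r}|a_{i_{j}}-\bar{a}|,\qquad
\phi(t)=h(x_{0})-Z-t\bar{a}.
\]
Then $\mathbb{E}\,\ell(J)=\lambda(K)$ and $\mathbb{E}Z\leq2r/M$. The function
$\phi$ is affine and nonincreasing, and $\phi(j)\leq h(x_{j})\leq\ind_{J}(j)$
for $j=0,\dots,r$.

For every order, $\phi(r\mu)\leq\ell(J)$. This is clear if $J$ contains all
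indices, because $\phi(r\mu)\leq\phi(0)\leq1$. Otherwise, let $k$ be the least
index outside $J$, so that $\phi(k)\leq0$. If $k\leq r\mu$, then
$\phi(r\mu)\leq0$. If $k>r\mu$, then interpolation between $0$ and $k$ gives
\[
\phi(r\mu)\leq1-r\mu/k\leq\ell(\{0,\dots,k-1\})\leq\ell(J).
\]
Taking expectations yields $\nu_{1}(K)-2r/M\leq\lambda(K)$. By (\ref{half})
and the choice of $M$, we have $2r/M\leq\epsilon\lambda(K)$, which proves
(\ref{claim}). Since $\nu_{2}(K)=0$ for $K\neq X$, the event inequalities hold
whenever $Q(1)\leq1-\epsilon$.

\emph{Step 3: choice of parameters.} The mean $\lambda(g)$ does not depend on
$M$. As $\eta\rightarrow0$ and $r\rightarrow\infty$,
\[
\lambda(g)=\frac{1-\eta}{r}\sum_{k=1}^{r}\min\{1,r\mu/k\}
\longrightarrow\mu-\mu\log\mu.
\]
On the other hand, every $\rho\in\R_{Q}$ satisfies
$\rho(g)\leq Q(1)\mu+Q(2)$.

For (a), take $\mu=1/e$ and choose $\eta$ and $r$ so that
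$\lambda(g)>2/e-\epsilon$. If $Q(2)=\epsilon$, then (\ref{minimax}) gives
$\delta\geq\lambda(g)-\mu-\epsilon>1/e-2\epsilon$.

For (b), any $Q$ that rationalizes $\lambda$ satisfies
$Q(1)\leq(1-\lambda(g))/(1-\mu)$. As $\eta\rightarrow0$ and
$r\rightarrow\infty$, the right side converges to $1+\mu\log\mu/(1-\mu)$,
which tends to $0$ as $\mu\rightarrow1$. Thus it can be made smaller than
$\epsilon$.
\end{pf}

\section{Concluding illustrations}

\subsection{Information about ranks}

Let $n\geq5$ and let all strict preferences be possible. Suppose that the
analyst knows three things about each type. The worst alternative is never
chosen, the first or second best is chosen at least half of the time, and so
is the second or third best. Each $\R_{\succ}$ is then a core. Labeling
alternatives by rank, we have $\nu(\{1,2\})=\nu(\{2,3\})=\nu(\{1,2,3\})=1/2$
and $\nu(\{2\})=0$, so convexity fails. Theorem \ref{thm-main} shows, with no
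further calculation, that the event inequalities are not sharp at any $Q$ with
full support.

\subsection{Updating rules}

In contrast, convexity can be dropped from EP's application to updating. There
the type with bias $\kappa\leq1$ has the set
$(1-\kappa)\mathcal{E}+\kappa e_{x^{0}}$, where $\mathcal{E}$ is the set of
possible distributions of Bayesian posterior odds and $x^{0}$ represents the
prior. A mixture of these sets has the same form, with $\kappa$ replaced by
its mean. It is therefore a core whenever $\mathcal{E}$ is a core,
supermodular or not. As in the first part of Example 1, sharpness comes from
the fact that all types share one shape.

\medskip

We have not classified the neutral families with nonempty interior for which
the inequalities are sharp. Nor have we found the largest error for cores at a
fixed $n$; Theorems \ref{thm-error} and \ref{thm-cores} determine its supremum
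over $n$ to be $1/e$.

\appendix

\section{Appendix: Facts about capacities and polytopes}

A \emph{capacity} on $X$ is a monotone set function $\nu$ with
$\nu(\varnothing)=0$ and $\nu(X)=1$. It is \emph{convex} if
$\nu(K\cup K')+\nu(K\cap K')\geq\nu(K)+\nu(K')$ for all $K$ and $K'$. Its
\emph{core} is the set of $p\in\Delta(X)$ with $p(K)\geq\nu(K)$ for all $K$.
The \emph{Choquet integral} is
\[
\int f\,d\nu=\min f+\int_{\min f}^{\max f}\nu(f\geq t)\,dt.
\]
If $\nu$ is convex, then its core is nonempty and this integral is the minimum
of $p(f)$ on the core (Shapley 1971, Schmeidler 1986).

We use the following properties of polytopes (Ziegler 1995, Chapters 2 and 7).
The face that minimizes $f$ on a mixture of polytopes is the mixture of their
minimizing faces. The \emph{normal cone} of a face $F$ is the set of functions
minimized at every point of $F$. It spans the orthogonal complement of the
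directions of $F$. Its relative interior consists of the functions whose
minimizers are exactly $F$, and its faces are the normal cones of the faces
containing $F$. For a polytope with nonempty interior in $\Delta(X)$, normal
cones are pointed modulo constants, and their extreme rays are generated by
facet normals.

The next two facts are well known; for the second, see Postnikov et al (2008).
We include the short proofs. Let $\R\subset\Delta(X)$ be nonempty, closed and
convex, with lower expectation $I$ and lower probability $\nu$.

\medskip

\noindent\textbf{Fact 1.} \emph{$I(f)\geq\int f\,d\nu$ for all $f$. Equality
holds for all $f$ if and only if $\R$ is supermodular.}

\begin{pf}
Every $p\in core(\nu)$ satisfies $p(f)\geq\int f\,d\nu$, which gives the
inequality. Equality for supermodular sets is the result just quoted.
Conversely, suppose that equality always holds. Then
\[
\nu(K\cup K')+\nu(K\cap K')=I(\ind_{K}+\ind_{K'})\geq\nu(K)+\nu(K'),
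\]
so $\nu$ is convex. Every $p\in core(\nu)$ has $p(f)\geq I(f)$ for all $f$,
and so it lies in $\R$ by separation.
\end{pf}

\noindent\textbf{Fact 2.} \emph{A polytope $\R$ is supermodular if and only if
all its edges are parallel to transfers.}

\begin{pf}
If $\R$ is supermodular, then $I$ is linear near each injective $f$ by Fact 1,
so such an $f$ has a unique minimizer. But an edge that is not parallel to a
transfer is the set of minimizers of some injective function. Conversely, if
all edges are parallel to transfers, then each injective $f$ has a unique
minimizer $p$. It is locally constant in $f$, and hence is shared by all
functions with the same strict ordering. By continuity, $p$ also minimizes the
indicators of the upper level sets of $f$. Thus $I(f)=p(f)=\int f\,d\nu$. This
extends by continuity to all $f$, and Fact 1 applies.
\end{pf}

\end{document}
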